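\documentclass{amsart}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumitem}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\an}{\mathrm{an}}
\newcommand{\Pa}{\mathbb P^1_{\an}}
\newcommand{\bH}{\mathbb H}
\newcommand{\F}{\mathcal F_{\phi,\an}}
\newcommand{\I}{\mathfrak I}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Fatou Components of Skew Products]{A Short Proof of the Classification of Fatou Components for Berkovich Skew Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a periodic Fatou component of a simple skew product on the Berkovich projective line is attracting or indifferent, and never both. Birkett proved this for maps defined over a discretely valued subfield. Our argument counts the points at which the ways out of an invariant domain branch. It needs no such subfield, no assumption on tameness or characteristic, and no description of the boundary of the component.
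\end{abstract}

\maketitle

\section{Introduction}

A simple skew product on the Berkovich projective line is a rational map followed by the action of an isometric field automorphism. The main theorem of Birkett's article \cite{Bir23} classifies the periodic Fatou components of such a map when it is defined over a discretely valued subfield. Here we prove that theorem, without the subfield, using only standard facts about how a single rational map acts on the tree.

\subsection{Motivation}

Rivera-Letelier classified the periodic Fatou components of $p$-adic rational maps \cite{RL03,RL04}; Benedetto's book \cite[Ch.~9]{Ben19} gives an account over general fields. The classification and its extension to skew products are used to construct algebraically stable models for maps of complex surfaces \cite{DF16,Bir24}.

In \cite{Ben19} and \cite{Bir23} the dichotomy is deduced from two structure theorems. One says that an immediate attracting basin is a disk or a domain of Cantor type. The other says that an indifferent component is an affinoid with periodic boundary; its proof uses an approximation lemma and, for skew products, the discrete valuation. Kiwi \cite[Appendix]{DF16} gave a more direct proof for tame rational maps. He finds a fixed point and spreads periodicity outwards from it, using properties of injective maps to reach the boundary. Nie and Zhao \cite[Theorem~1.3]{NZ23} treat tame skew products in characteristic $0$, with no hypothesis on a subfield.

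We keep Kiwi's plan but stay inside the component, where compactness supplies all the finiteness we need.

\subsection{Skew Products and their Fatou Sets}

Let $K$ be an algebraically closed field of any characteristic, complete for a non-trivial non-Archimedean absolute value. Completeness is no restriction, since completing $K$ changes neither the Berkovich line $\Pa$ nor the maps below. \emph{Classical} points are those of Type~I, and the others form the hyperbolic space $\bH$.

Let $\phi^*$ be an endomorphism of the field $K(y)$ which restricts to an automorphism $\sigma$ of $K$ preserving the absolute value. The associated \emph{simple skew product} $\phi_*:\Pa\to\Pa$ is given by $\|h\|_{\phi_*(\zeta)}=\|\phi^*(h)\|_\zeta$. Its \emph{relative degree} $d$ is the degree of the rational function $\phi_2=\phi^*(y)$. We assume $d\ge2$ throughout, and use the definitions of \cite{Bir23}.

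\begin{defn}\label{defn:main}\
\begin{enumerate}[label=(\alph*)]
\item The \emph{Fatou set} $\F$ consists of the points with a neighbourhood $W$ for which $\bigcup_{n\ge0}\phi_*^n(W)$ has infinite complement. Its connected components are the \emph{Fatou components}.
\item A classical point $a$ of period $k$ is \emph{attracting} iff $\phi_*^k$ maps every small open disk $D$ about $a$ onto a smaller one. Its \emph{basin} is $\mathfrak U_\phi(a)=\bigcup_{n\ge 0}\phi_*^{-n}(D)$. The component of the basin containing $a$ is an \emph{attracting component}.
\item The \emph{indifference domain} $\I$ is the union of the connected open affinoids that some iterate of $\phi_*$ maps bijectively onto themselves. Its components are the \emph{indifferent components}.
\end{enumerate}
\end{defn}

\begin{rmk}
We count multiplicity, so a bijection has local degree $1$ everywhere. For a bijection of open sets this is automatic when $\phi_2$ is separable, and in particular in the characteristic $0$ setting of \cite[\S6]{Bir23}. Otherwise the convention is necessary: in characteristic $p$, the map $y^p$ permutes the points of the open unit disk, which is an attracting component.
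\end{rmk}

\subsection{Classification of Fatou Components}

\begin{introthm}[Classification of Fatou Components]\label{thm:class}
Let $\phi_*$ be a simple skew product over $K$ of relative degree $d\ge2$, and let $U$ be a Fatou component with $\phi_*^m(U)\subseteq U$ for some $m\ge1$. Then $U$ is an attracting component or an indifferent component, but not both. In the indifferent case, $\phi_*^m:U\to U$ is bijective.
\end{introthm}

This contains the classification theorem of \cite[\S6.4]{Bir23}. We neither use nor reprove the two structure theorems. Indeed, Example~\ref{ex:odometer} shows that the second is false in the generality of Theorem~\ref{thm:class}.

The idea is as follows. Take an invariant domain $V$ containing a fixed point. An \emph{exit} is a direction leading away from the fixed point and out of $V$, and a \emph{fork} is a point with at least two exits. Because $V$ is open, a closed interval in $V$ contains finitely many forks. Because $V$ is invariant, exits pull back to exits. These two observations settle both cases.

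If the fixed point is attracting, the forks between it and the edge of its basin are carried into a small disk, where there are none. This forces any point of $V$ on that edge to land on a fixed point in $\bH$. If the fixed point lies in $\bH$, an interval of fixed points grows from it until it meets a fork, and passing to an iterate lets it continue. Finitely many such steps reach any point of $V$ that has an exit.

Besides the plan, two ingredients come from earlier work. Lemma~\ref{lem:fixed} is a form of Rivera-Letelier's fixed point property \cite[\S1.3]{RL04}, \cite[Lemma~9.17]{Ben19}, which we prove by the usual argument for trees. The observation that the exits at a fixed point are permuted appears in the study of Fatou periodic points in \cite[\S5]{Bir23}, which follows \cite[Theorem~8.7]{Ben19}. What we add is the count of forks, which takes the place of the structure theorems.

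\subsection{Organisation}

Section~\ref{sec:back} lists the facts we quote and checks some consequences of the definitions. Section~\ref{sec:forks} introduces forks, and Section~\ref{sec:per} finds a fixed point and computes its degree. Section~\ref{sec:comp} proves Theorem~\ref{thm:class} and ends with the example.

\section{Background}\label{sec:back}

\subsection{The Berkovich Projective Line}

The following can be found in \cite[Ch.~1--2]{BR10} or \cite[Ch.~6]{Ben19}. The space $\Pa$ is compact, Hausdorff, locally connected and uniquely path connected. A connected subset contains the interval $[\zeta,\eta]$ between any two of its points. The closure of an increasing union of intervals with a common endpoint is an interval.

The \emph{directions} at $\zeta$ are the components of $\Pa\sm\{\zeta\}$, and $\vec v(\eta)$ denotes the one containing $\eta$. Two intervals leaving $\zeta$ in the same direction share an initial segment. A classical point has only one direction, so the interior of any interval lies in $\bH$. Closed intervals in $\bH$ have finite hyperbolic length.

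A \emph{connected open affinoid} is the complement of finitely many disjoint closed disks, so its boundary is a finite subset of $\bH$. These sets form a basis of the topology, and a connected finite union of them is another one, or is $\Pa$.

\subsection{Properties of Skew Products}

From now on $f$ denotes an iterate $\phi_*^k$ with $k\ge1$. It is itself a simple skew product, of relative degree $d^k$.

\begin{prop}\label{prop:facts}\
\begin{enumerate}[label=(\roman*)]
\item The map $f$ is continuous and open, and preserves types. Each point has $d^k$ preimages, counted with their local degrees $\deg_\zeta(f)$. Local degrees multiply under composition.
\item To each direction $\bv$ at $\zeta$ there correspond a direction $f_\#(\bv)$ at $f(\zeta)$ and an integer $\deg_{\zeta,\bv}(f)\ge1$ with the following property. Every short enough interval leaving $\zeta$ along $\bv$ maps homeomorphically onto an interval leaving $f(\zeta)$ along $f_\#(\bv)$, and hyperbolic lengths are multiplied by $\deg_{\zeta,\bv}(f)$.
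\item For each direction $\bw$ at $f(\zeta)$ we have $\sum_{f_\#(\bv)=\bw}\deg_{\zeta,\bv}(f)=\deg_\zeta(f)$. In particular $f_\#$ is surjective.
\item Either $f(\bv)=\Pa$, or $f$ maps $\bv$ onto $f_\#(\bv)$ in a $\deg_{\zeta,\bv}(f)$-to-$1$ manner.
\item If $a\in K$ is fixed, there are $c>0$ and an integer $e\ge1$ such that, for small $r$, $f$ maps $D_\an(a,r)$ onto $D_\an(a,cr^e)$ and $\zeta(a,r)$ to $\zeta(a,cr^e)$. The same holds at $\infty$ in the coordinate $1/y$.
\end{enumerate}
\end{prop}

\begin{proof}
For rational maps, (i)--(iv) are standard; see \cite[Ch.~7]{Ben19} or \cite[Ch.~9]{BR10}, and for (iv) specifically \cite[Proposition~9.41]{BR10}. Part (v) is read off the leading term of the Taylor series. In general $\phi_*=\phi_{1*}\circ\phi_{2*}$, where $\phi_{2*}$ is the rational map given by $\phi_2$ and $\phi_{1*}$ is induced by $\sigma$. Since $\sigma$ is an automorphism of the valued field, $\phi_{1*}$ is a homeomorphism sending $\zeta(a,r)$ to $\zeta(\sigma^{-1}(a),r)$. It preserves types, disks and lengths, and it has local degree $1$. Conjugating a rational map by it only changes the coefficients by $\sigma^{\pm1}$. So all five statements carry over.
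\end{proof}

We refer to these facts simply as (i)--(v). Suppose that $f$ is injective on a closed interval in $\bH$. By (ii) and compactness, the image is a longer interval if some direction along the original has degree at least $2$, and has the same length otherwise. By (v), a classical fixed point is attracting as soon as $cr^e<r$ for arbitrarily small $r$, and then all nearby orbits converge to it.

\subsection{Stable Sets}

Call an open set $S$ \emph{stable} iff $\phi_*(S)\subseteq S$ and $\Pa\sm S$ is infinite. Since $\phi_*$ is open, $\F$ is the union of the stable sets. The preimage of a stable set is stable.

\begin{lem}\label{lem:omega}
Let $\Omega$ be either $\I$ or the basin of an attracting periodic point. Then $\Omega\subseteq\F$, and $\Omega\cup S\ne\Pa$ for every stable set $S$.
\end{lem}

\begin{proof}
The set $Z=\Pa\sm S$ is compact and infinite, with $\phi_*^{-1}(Z)\subseteq Z$ and hence $Z\subseteq\phi_*^n(Z)$ for all $n$. We must show that $Z\not\subseteq\Omega$.

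Let $\Omega=\mathfrak U_\phi(a)$, where $a$ has period $k$. As the disk $D\ni a$ shrinks, the sets $S_D=\bigcup_{j<k}\phi_*^j(D)$ are stable and shrink to the cycle of $a$. For each small $D$, the basin is the increasing union of the stable sets $\phi_*^{-n}(S_D)$, so $\Omega\subseteq\F$. If $Z\subseteq\Omega$, compactness gives $Z\subseteq\phi_*^n(Z)\subseteq S_D$ for some $n$. This holds for every small $D$, so $Z$ lies in the cycle, which is absurd.

Let $\Omega=\I$, and suppose $\phi_*^k:W\to W$ is bijective. Then every iterate of $\phi_*$ is one-to-one on $W$, and hence on each $\phi_*^j(W)$. If $d^n>N$, a union of $N$ sets with this property contains no complete fibre of $\phi_*^n$, by (i). So $\bigcup_{j<k}\phi_*^j(W)$ omits a point from every such fibre, and is stable. Thus $\I\subseteq\F$. If $Z\subseteq\I$, then finitely many sets $W$ cover $Z$. This is impossible, since $Z$ contains complete fibres of every iterate.
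\end{proof}

\begin{lem}\label{lem:notboth}
No attracting periodic point lies in $\I$.
\end{lem}

\begin{proof}
Let $a\in\I$ be a classical periodic point. Choose $f$ which fixes $a$ and maps a connected open affinoid $W\ni a$ bijectively onto itself. Then $W\ne\Pa$, since $d\ge2$. From $f(\overline W)=\overline W$ we get $f(\partial W)\supseteq\partial W$, so $f$ permutes this finite set. Passing to an iterate, we may assume that $f$ fixes some $b\in\partial W$. Now $f$ maps $[a,b]$ injectively onto itself, preserving lengths and fixing $b\in\bH$. So it is the identity there, and $a$ is not attracting.
\end{proof}

\section{Exits and Forks}\label{sec:forks}

\begin{defn}
An \emph{invariant domain} is a connected open set $V\ne\Pa$ with $f(V)\subseteq V$, together with a fixed point $\xi\in V$ of $f$, called its \emph{root}. We write $X=\Pa\sm V$. An \emph{exit} at $\zeta\in V$ is a direction at $\zeta$ which meets $X$ and does not contain $\xi$. We call $\zeta$ a \emph{fork} iff it has at least two exits.
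\end{defn}

Exits and forks depend only on $V$ and $\xi$, so they are unchanged when we replace $f$ by an iterate. If an open set other than $\Pa$ is mapped into itself by $f$ and contains a fixed point $\xi$, then its component containing $\xi$ is an invariant domain.

\begin{lem}\label{lem:forks}
Let $V$ be an invariant domain with root $\xi$, and let $\zeta\in V$.
\begin{enumerate}[label=(\alph*)]
\item There are finitely many exits at $\zeta$, and finitely many forks on $[\xi,\zeta]$.
\item If a direction $\bv$ at $\zeta$ lies in $V$, then $f$ maps it $\deg_{\zeta,\bv}(f)$-to-$1$ onto the direction $f_\#(\bv)$, which also lies in $V$.
\item Suppose $f(\zeta)\notin f([\xi,\zeta))$. Then every direction at $\zeta$ which $f_\#$ sends to an exit is itself an exit. Hence $\zeta$ has at least as many exits as $f(\zeta)$. If also $f(\zeta)=\zeta$, then $f_\#$ permutes the exits at $\zeta$, and each has degree $\deg_\zeta(f)$.
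\end{enumerate}
\end{lem}

\begin{proof}
(a) Finitely many connected open affinoids $W\subseteq V$ cover $[\xi,\zeta]$, so it is enough to work in one of them. Choose points $x_1,\dots,x_l$, one in each closed disk of $\Pa\sm W$. An exit at a point of $W$ meets one of these disks and therefore contains it. So there are at most $l$ exits at that point, and each fork in $W$ is the last common point of $[\xi,x_i]$ and $[\xi,x_j]$ for some $i\ne j$.

(b) We have $f(\bv)\subseteq V\ne\Pa$, so (iv) applies.

(c) Suppose $f_\#(\bv)$ is an exit. By (b), $\bv$ meets $X$. If $\bv$ contained $\xi$, then the connected set $f([\xi,\zeta))$, which contains $\xi$ and avoids $f(\zeta)$, would lie in $f_\#(\bv)$ by (ii). But exits do not contain $\xi$. So $\bv$ is an exit, and the count follows because $f_\#$ is surjective. If $\zeta$ is fixed, each of its finitely many exits must therefore have exactly one preimage, and (iii) gives the degree.
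\end{proof}

The hypothesis of (c) holds whenever $f$ is injective on $[\xi,\zeta]$, and in particular at $\zeta=\xi$.

\section{Periodic Points}\label{sec:per}

\begin{lem}\label{lem:fixed}
Let $U$ be a Fatou component with $f(U)\subseteq U$. Then $U$ contains a fixed point of $f$ which either lies in $\bH$ or is classical and attracting.
\end{lem}

\begin{proof}
Assume that $U\cap\bH$ contains no fixed point. Pick $\zeta_0\in U\cap\bH$, and write $\alpha\le\beta$ iff $\alpha\in[\zeta_0,\beta]$. For any $\gamma$, the set $\{\beta>\gamma\}$ is open and the set $\{\beta\ge\gamma\}$ is closed. Let
\[P=\{\zeta\in U\cap\bH:\zeta<f(\zeta)\}.\]
This set contains $\zeta_0$ and has no maximal element. Indeed, if $\zeta\in P$ and $\gamma\in(\zeta,f(\zeta))$, then every $\zeta'\in(\zeta,\gamma)$ close to $\zeta$ satisfies $\zeta'<\gamma<f(\zeta')$. Let $a\in\overline U$ be the supremum of a maximal chain in $P$. Then $a\notin P$, and some sequence $\zeta_j\in P$ increases to $a$.

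Since $f(\zeta_j)\ge\zeta_i$ for $j\ge i$, continuity gives $f(a)\ge a$. If $f(a)>a$, then $a\in(\zeta_0,f(a))\subseteq U\cap\bH$, because $f(a)\in\overline U$. This would put $a$ in $P$. Hence $a$ is fixed, and so it is classical or lies outside $U$. In both cases $U\sm\{a\}$ lies in a single direction at $a$, which $f_\#$ must fix.

By (ii), $f$ maps a final segment of $[\zeta_0,a]$ injectively into $[\zeta_0,a]$. Therefore $f(\zeta_j)\in(\zeta_j,a)$ for large $j$. If $a\in\bH$, this contradicts (ii), since lengths do not decrease. So $a$ is classical, and it is attracting by (v). Lemma~\ref{lem:omega} gives $a\in\F$, and as $a\in\overline U$ we conclude that $a\in U$.
\end{proof}

\begin{prop}\label{prop:degone}
If $\xi\in\F\cap\bH$ is fixed by $f$, then $\deg_\xi(f)=1$.
\end{prop}

\begin{proof}
Let $V$ be the component containing $\xi$ of a stable set. It is an invariant domain with root $\xi$, and $X$ is infinite. By Lemma~\ref{lem:forks}(a), some exit $\bv$ at $\xi$ contains two points $x\ne x'$ of $X$. By Lemma~\ref{lem:forks}(c) we may replace $f$ by an iterate so that $f_\#(\bv)=\bv$, and we have $\deg_{\xi,\bv}(f)=\deg_\xi(f)$.

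Let $\eta$ be the first point of $(\xi,x]$ which is a fork or lies in $X$; it exists by Lemma~\ref{lem:forks}(a). Each point of $(\xi,\eta)$ has exactly one exit, namely $\vec v(\eta)$. The last common point of $[\xi,x]$ and $[\xi,x']$ is a fork or lies in $X$, and it is neither $\xi$ nor a classical point. So $\eta\in\bH$, and $[\xi,\eta]$ has finite length.

Suppose $\deg_\xi(f)\ge2$. Let $[\xi,\zeta]$ be the largest initial segment of $[\xi,\eta]$ which $f$ maps injectively into $[\xi,\eta]$. By (ii), $\zeta\ne\xi$ and the image of $[\xi,\zeta]$ is strictly longer than $[\xi,\zeta]$. Hence $\zeta\ne\eta$, and $\zeta$ has exactly one exit. By Lemma~\ref{lem:forks}(c), the point $f(\zeta)\in V$ has at most one, so $f(\zeta)\in(\xi,\eta)$. The same lemma shows that $f_\#$ sends $\vec v(\eta)$ at $\zeta$ to $\vec v(\eta)$ at $f(\zeta)$. By (ii) the segment $[\xi,\zeta]$ can then be prolonged, a contradiction.
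\end{proof}

\section{Fatou Components of Skew Products}\label{sec:comp}

\subsection{Attracting Components}

\begin{prop}\label{prop:attr}
Let $V$ be an invariant domain whose root $a$ is classical and attracting. If $f$ has no fixed point in $V\cap\bH$, then $V\subseteq\mathfrak U_\phi(a)$.
\end{prop}

\begin{proof}
Take a small open disk $D\subseteq V$ about $a$ with $f(D)\subseteq D$. The set $A=\bigcup_n f^{-n}(D)$ is open, satisfies $f^{-1}(A)=A$, and lies in $\mathfrak U_\phi(a)$. At a point of $D$, one direction contains all of $X$ and the others lie in $D$. So $D$ contains no forks. Moreover, if a direction at a point of $A\cap V$ lies in $V$, then it lies in $A$. Indeed, by Lemma~\ref{lem:forks}(b), some iterate maps it onto a direction at a point of $D$ which misses $X$.

Suppose $V\not\subseteq A$. Then the set
\[E=\{\zeta\in V\sm A:[a,\zeta)\subseteq A\}\]
is non-empty, and $f(E)\subseteq E$ because $[a,f(\zeta)]\subseteq f([a,\zeta])$. For $\zeta\in E$, the previous paragraph shows that $\vec v(\zeta)$ is an exit at every point of $[a,\zeta)$. This has two consequences. First, $E\subseteq\bH$, since for a classical $\zeta\in V$ these directions include small disks inside $V$. Second, if $\zeta,\zeta'\in E$ are distinct, then $[a,\zeta)$ and $[a,\zeta')$ part at a fork.

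Fix $\zeta\in E$. The finitely many forks on $[a,\zeta)$ lie in $A$, so for all large $n$ they are mapped into $D$ by $f^n$. We claim that $[a,f^n(\zeta))$ then contains no fork. Suppose $\gamma'$ is one, and let $\gamma$ be the first point of $[a,\zeta)$ with $f^n(\gamma)=\gamma'$. By Lemma~\ref{lem:forks}(c) applied to $f^n$, the point $\gamma$ is a fork. Hence $\gamma'\in D$, which is impossible.

The second consequence now gives $f^n(\zeta)=f^{n+1}(\zeta)$ for large $n$. This is a fixed point in $V\cap\bH$, contrary to hypothesis.
\end{proof}

\subsection{Indifferent Components}

In this subsection $V\subseteq\F$ is an invariant domain whose root $\xi$ lies in $\bH$.

\begin{lem}\label{lem:spread}
If $x\in X$ and $\zeta\in[\xi,x]\cap V$, then some iterate of $f$ fixes $[\xi,\zeta]$ pointwise.
\end{lem}

\begin{proof}
We use induction on the number of forks in $(\xi,\zeta)$. Let $\gamma$ be the last of them, or let $\gamma=\xi$ if there are none. Passing to an iterate, we may assume that $f$ fixes $[\xi,\gamma]$ pointwise. By Lemma~\ref{lem:forks}(c), we may also assume that it fixes every exit at $\gamma$.

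Let $[\xi,\eta]\supseteq[\xi,\gamma]$ be the largest initial segment of $[\xi,\zeta]$ fixed pointwise, and suppose $\eta\ne\zeta$. The direction $\vec v(\zeta)$ at $\eta$ contains $x$, so it is an exit. It is fixed by $f_\#$. If $\eta=\gamma$ we have arranged this; otherwise it is the only exit at $\eta$, and Lemma~\ref{lem:forks}(c) applies. Its degree is $1$ by Proposition~\ref{prop:degone} and (iii). So by (ii) the fixed segment extends beyond $\eta$, a contradiction.
\end{proof}

\begin{prop}\label{prop:indiff}
Every finite subset of $V$ lies in a connected open affinoid $W\subseteq V$ which some iterate of $f$ maps bijectively onto itself. Consequently $V\subseteq\I$, and $f:V\to V$ is bijective.
\end{prop}

\begin{proof}
Join the given points to $\xi$, and cover the resulting compact tree by finitely many connected open affinoids which meet it and have closure in $V$. Take their union, and fill in each complementary disk that misses $X$. We obtain a connected open affinoid $W$ with $\overline W\subseteq V$, such that each $b\in\partial W$ lies on an interval from $\xi$ to a point of $X$. By Lemma~\ref{lem:spread}, some iterate $g$ of $f$ fixes every point of the finite tree
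\[\Gamma=\bigcup_{b\in\partial W}[\xi,b].\]

Let $\gamma\in\Gamma\cap W$. Proposition~\ref{prop:degone} gives $\deg_\gamma(g)=1$, so by (iii) $g_\#$ is a bijection of the directions at $\gamma$, each of degree $1$. It fixes the directions which meet $\Gamma$, and so it permutes the others. These others avoid $\partial W$ and therefore lie in $W$. By Lemma~\ref{lem:forks}(b), $g$ maps each of them bijectively onto its image. As $\gamma$ varies, these directions partition $W\sm\Gamma$. Hence $g:W\to W$ is bijective.

Finally, $f$ is one-to-one on each such $W$, and $W=g(W)\subseteq f(V)$. Since any two points of $V$ lie in a common $W$, the map $f:V\to V$ is bijective.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Put $f=\phi_*^m$. If $f$ has a fixed point $\xi\in U\cap\bH$, let $\Omega=\I$. Otherwise Lemma~\ref{lem:fixed} provides an attracting fixed point $\xi\in U$, and we let $\Omega=\mathfrak U_\phi(\xi)$. By Proposition~\ref{prop:indiff} or Proposition~\ref{prop:attr} respectively,
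\begin{equation}\tag{$*$}
\text{every invariant domain $V\subseteq U$ with root $\xi$ lies in $\Omega$.}
\end{equation}

We first rule out $U=\Pa$. In that case every point lies in a stable set. Let $B$ be the union of all invariant domains with root $\xi$; there is at least one, since $\xi$ lies in a stable set. By $(*)$ and Lemma~\ref{lem:omega}, $B\cup S\ne\Pa$ for every stable $S$. In particular the open set $B$ has a boundary point $\eta\notin B$. Choose a stable $S\ni\eta$. The component of $B\cup S$ containing $\xi$ is then an invariant domain which contains $\eta$, contradicting the definition of $B$.

So $U$ is itself an invariant domain, and $(*)$ and Lemma~\ref{lem:omega} give $U\subseteq\Omega\subseteq\F$. As $U$ is a component of $\F$, it is the component of $\Omega$ containing $\xi$. Thus $U$ is an indifferent component in the first case and an attracting component in the second. It cannot be both, by Lemma~\ref{lem:notboth}. In the first case $f:U\to U$ is bijective by Proposition~\ref{prop:indiff}.
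\end{proof}

\subsection{The Boundary of an Indifferent Component}

The following example is not needed for the proof. It shows that forks may accumulate at the boundary, so that an indifferent component need not be an affinoid. Theorem~\ref{thm:class} therefore cannot be proved in general through that structure theorem.

\begin{ex}\label{ex:odometer}
Let $K=\mathbb C((t^{\mathbb Q}))$ be the field of Hahn series, and set
\[\sigma\Big(\sum c_qt^q\Big)=\sum e^{2\pi iq}c_qt^q,\qquad a=\sum_{n\ge1}t^{1-2^{-n}},\qquad\phi_2(y)=y+\frac{t^4}{y-a}.\]
Write $a_k=\sigma^k(a)$, $D_k=D_\an(a_k,|t|)$ and $r_n=|t|^{1-2^{-n}}$, so that $r_n$ decreases to $|t|$. If $k-l$ is an odd multiple of $2^{n-1}$, then $|a_k-a_l|=r_n$. Hence for fixed $n$ there are only $2^{n-1}$ distinct disks $\overline D_\an(a_k,r_n)$, and $\phi_{1*}$ permutes them. Let $W_n$ be the complement of their union.

With $z=y-a$, the equation $\phi_2(y)=w$ reads $z^2-(w-a)z+t^4=0$. One solution always lies in $D_0$, so $\phi_*(D_0)=\Pa$. If $|w-a|\ge|t|$, the other solution satisfies $|y-w|\le|t|^3$. It follows that $\phi_{2*}$ fixes each $\zeta(a_k,|t|)$, and maps each $W_n$, and each $D_k$ with $k\ne0$, bijectively onto itself. So $\phi_*$ is a bijection of every $W_n$, and these increasing affinoids lie in one invariant Fatou component $U$. It is indifferent, since it contains the fixed point $\zeta(a,r_1)\in\bH$.

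The point $\eta=\zeta(a,|t|)$ is the limit of the points $\zeta(a,r_n)\in W_{n+1}$. Every neighbourhood of $\eta$ contains $D_{2^n}$ for large $n$, and $\phi_*^{k+1}(D_k)=\Pa$ for $k\ge0$. Hence $\eta\notin\F$. So $\partial U$ contains $\eta$, and with it the infinite orbit $\phi_*^k(\eta)=\zeta(a_{-k},|t|)$, $k\ge0$.
\end{ex}

This map is tame and of characteristic $0$. The description of $\partial U$ as a finite union of cycles in the arXiv version of \cite[Theorem~1.3]{NZ23} thus requires a further hypothesis, although the dichotomy stated there holds.

\end{document}
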